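\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pl}{\partial}
\newcommand{\CH}{{\cal H}}
\newcommand{\CE}{{\cal E}}
\newcommand{\MR}{{\mathbb R}}
\begin{document}
\title{Smooth passage of general Einstein--Rosen bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We find the exact condition for smooth passage of test particles through a
stationary Einstein--Rosen bridge, which may rotate, carry charge and have
unequal sheets. All trajectories are smooth at the throat if and only if two
surface gravities and the electrostatic potential are constant on it. Otherwise
an open set of trajectories fails to be $C^2$. The condition holds for regular
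solutions of the field equations. For such solutions, under explicit assumptions
at infinity, the trajectories are complete and have infinite proper time. The
passage itself is proved for a class of degenerate metrics without any symmetry,
including time dependent ones.
\end{abstract}

Einstein and Rosen \cite{ER} joined two exterior Schwarzschild regions into the
single metric
\begin{equation}                                                  \label{er}
  ds^2=\frac{u^2}{u^2+4M}dt^2-(u^2+4M)du^2-r^2(d\theta^2+\sin^2\theta\,d\vf^2),
  \qquad r:=2M+\frac{u^2}2,
\end{equation}
where $u\in\MR$. Its coefficients are smooth, but its determinant vanishes on
the throat $u=0$. A falling particle arrives there in finite proper time, at
$t=\infty$, and the geodesic equations do not say what happens next.

Katanaev \cite{Kat} let the lapse $N$ change sign at the throat and imposed the
gauge $N\dot t=1$. He showed that for radial motion $u$ is then a smooth function
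of the parameter on the whole real line, while $t$ diverges. Radial passage was
also studied in \cite{Pop,GNPS,Koi}, for versions of the bridge with a source on
the throat \cite{GKNP}. The closest work is that of Tzanavaris, Boyle and Turok
\cite{TBT}. They combined $u$ with the Eddington--Finkelstein time and obtained
smooth degenerate extensions, called black mirrors, of the Kerr--Newman--(A)dS
metrics. They also showed that massive geodesics of the Schwarzschild black
mirror, radial or not, continue smoothly as their own mirror images. These
results on passage concern explicit metrics with two identical sheets.

Here we determine which bridges can be passed, and prove three statements.
Statement (A) says that every particle, massive, massless or charged, has a
unique smooth passage through a degenerate throat of a general type. It assumes
no stationarity, reflection symmetry, analyticity or field equations. Statement
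(B) is a necessary and sufficient condition for smooth passage of a stationary
bridge. The condition turns out to be the zeroth law of black hole mechanics.
Statement (C) gives completeness, both in the gauge of \cite{Kat} and in proper
time.

One special case of (B) is known in another language. Neutral particles in a
static metric follow geodesics of a conformally compact Riemannian metric.
Mazzeo \cite{Maz} proved that such geodesics are smooth up to the boundary if the
curvature at infinity is constant. Curry and Nandi \cite{CN} proved the converse
and found the logarithmic obstruction. We find the obstruction in the presence
of a shift and an electromagnetic field. Our method of regularization, a
rescaling of the Hamiltonian, is classical; for metrics that change signature a
similar problem is treated in \cite{KK}.

All fields below are of class $C^\infty$, and the dimension is arbitrary. A world
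line of mass $m\ge0$ and charge $e$ is a solution, with $P\ne0$, of
\begin{equation}                                                  \label{lor}
  \frac{dq^\al}{d\lm}=g^{\al\bt}P_\bt,\qquad
  \frac{dP_\al}{d\lm}=-\frac12\pl_\al g^{\bt\g}P_\bt P_\g
  +eF_{\al\bt}\frac{dq^\bt}{d\lm},\qquad g^{\al\bt}P_\al P_\bt=m^2
\end{equation}
in the region where the metric is nondegenerate. Massless particles are taken to
be neutral. Both time orientations are allowed, and the element of proper time is
$m|d\lm|$.

We begin with the local problem. Call a hypersurface $\CH$ a {\it null throat} if
near each of its points there are a defining function $x$ and a smooth coframe
$\om^A=(\om^+,\om^-,\om^i)$ such that
\begin{equation}                                                  \label{thr}
  ds^2=2x\,\om^+\om^--\sum_i\om^i\om^i,\qquad
  \om^-\wedge dx=0\quad\text{at}\quad x=0.
\end{equation}
For example, let $\rho=0$ be a null hypersurface of a regular metric. Take a null
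coframe in which one form is proportional to $d\rho$ on the hypersurface. After
the substitution $\rho=x^2$ this form becomes $x\om^-$, and we get (\ref{thr}).
Black mirrors arise in this way. In general, however, the coframe depends
arbitrarily on $x$ and on time, and the two sides are not isometric.

\medskip\noindent
{\bf(A)} {\it Let $\CH$ be a null throat, and let $F$ be smooth across it. Every
world line that tends to a point $o\in\CH$ extends to a smooth curve which
crosses $\CH$ transversally and is a world line on the other side. This is the
only continuation to the other side with the same $m,e$ and continuous momentum
$P$, and it depends smoothly on the initial data. For $e=0$ it is also the only
continuation by a timelike or null geodesic that gives a regular $C^2$ curve.}
\medskip

To prove this, let $X_A$ be the dual frame, $[X_A,X_B]=c_{AB}{}^CX_C$. On $\CH$ we
have $X_+(x)=0$ and $X_-(x)\ne0$. Multiplied by $x/2$, the mass shell condition
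becomes
\begin{equation}                                                  \label{con}
  G:=P_+P_--\frac x2Q=0,\qquad Q:=\sum_iP_i^2+m^2.
\end{equation}
Put $d\lm=x\,d\zeta$ and denote $d/d\zeta$ by a prime. On the surface $G=0$,
Eqs.~(\ref{lor}) are Hamilton's equations for $G$ with the Lorentz force added:
\begin{equation}                                                  \label{reg}
\begin{split}
  q'&=P_-X_++P_+X_--x\sum_iP_iX_i,\\
  P_A'&=\frac12Q\,X_A(x)+\big(eF_{AB}-c_{AB}{}^CP_C\big)\om^B(q').
\end{split}
\end{equation}
This system is smooth at $x=0$ and conserves $G$. We must show that the momentum
neither blows up nor vanishes as $q\to o$, and that the curve is not tangent to
$\CH$.

Changing the signs of $x$ and $\om^+$ if necessary, we assume that the world line
lies in $x>0$. By (\ref{con}), $P_+P_-\ge0$, and $P_\pm$ do not vanish together.
Hence $P_++P_-$ has a fixed sign, and its modulus is $W:=|P_+|+|P_-|$. Also
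$|xP_i|\le\sqrt{2xP_+P_-}$, so $q'=O(W)$. Take a function $T$ with
$dT=\om^++\om^-$ at $o$. Then $T'=(P_++P_-)(1+o(1))$. Since $T$ has a limit at
$o$, the integral $\int W|d\zeta|$ converges.

Now put $R^2:=P_+^2+P_-^2+Q$. We have $e=O(R)$, because $e=0$ if $m=0$. Therefore
$P_A'=\frac12QX_A(x)+O(RW)$. Using $Q=R^2+O(W^2)$ we obtain
\begin{equation*}
  (\ln R)'=O(R),\qquad \Big(\frac{P_-}R\Big)'=\frac12R\,X_-(x)+O(W).
\end{equation*}
The ratio $P_-/R$ is bounded, and $X_-(x)\ne0$ near $o$. So the second relation
shows that $\int R|d\zeta|$ converges. The first then shows that $R$ stays between
two positive constants. Consequently $o$ is reached at a finite value $\zeta_*$
with bounded momentum, and the solution of (\ref{reg}) extends smoothly beyond
$\zeta_*$.

The matrix in brackets in (\ref{reg}) is antisymmetric, and $X_+(x)=O(x)$. It
follows that
\begin{equation*}
  |x'|+|P_+'|\le C\big(|x|+|P_+|\big).
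\end{equation*}
If $P_+(\zeta_*)$ were zero, Gronwall's inequality would give $x\equiv0$. Thus
$P_+\ne0$, $P_-=0$ and $x'=P_+X_-(x)\ne0$ at $o$, and the crossing is transversal.
Smooth dependence on the initial data follows from the smoothness of
(\ref{reg}).

The same argument applies to any world line that ends at $o$ from the other
side. That world line is therefore determined by $m$, $e$ and $P(o)$, which gives
the first uniqueness claim. For the second, note that
\begin{equation*}
  \frac{\om^i(q')}{\om^-(q')}=-x\frac{P_i}{P_+},\qquad
  \frac{\om^+(q')}{\om^-(q')}=x\frac Q{2P_+^2}.
\end{equation*}
On a transversal $C^2$ curve the left hand sides are $C^1$ functions of $x$. Hence
$P_i/P_+$ and $m^2/P_+^2$ have the same limits from both sides. For $e=0$ these
limits fix the geodesic up to a constant rescaling of $\lm$. This proves (A).

We turn to stationary bridges. Let $(\Sigma,h)$ be a connected Riemannian manifold
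with coordinates $q^\mu$, and consider on $\MR\times\Sigma$ the time independent
fields
\begin{equation}                                                  \label{adm}
\begin{split}
  ds^2&=N^2dt^2-h_{\mu\nu}(dq^\mu+N^\mu dt)(dq^\nu+N^\nu dt),\\
  F&=d\Phi\wedge dt+\tfrac12F_{\mu\nu}dq^\mu\wedge dq^\nu.
\end{split}
\end{equation}
The throat $S:=\{N=0\}\subset\Sigma$ is assumed compact, with $dN\ne0$ on it. Near
$S$ we use Gaussian coordinates, $h=dx^2+\g_{ab}(x,y)dy^ady^b$, where $x$ has the
sign of $N$. We make two further assumptions:
\begin{equation}                                                  \label{ass}
  |\vec N|\le k|N|\quad\text{near }S\text{ for some }k<1,\qquad
  \pl_x\Phi=0\quad\text{on }S.
\end{equation}
The first says that $\pl_t$ is timelike close to the throat, so the coordinates
rotate with it. The second says that the electric flux density through the throat
is finite. We can now write
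\begin{equation*}
  N=xn,\qquad N^x=xw,\qquad N^a=xw^a
\end{equation*}
with smooth $n>0$, $w$, $w^a$, where $|w|\le kn$. The positive functions
\begin{equation*}
  \ka_\pm:=(n\pm w)\big|_{x=0}
\end{equation*}
on $S$ are the surface gravities for the two directions of passage.

The substitution $(\lm,P,e)\to(-\lm,-P,-e)$ does not change a world line as a
curve, so we may assume $dt/d\lm>0$. Put $\pi_\mu:=-P_\mu$ and
$\ve:=N\,dt/d\lm$. Then $\ve^2=h^{\mu\nu}\pi_\mu\pi_\nu+m^2$, and $\ve$ has the sign
of $N$. The conserved energy
\begin{equation*}
  E=N\ve-N^\mu\pi_\mu+e\Phi
\end{equation*}
is the Hamiltonian for the evolution in $t$:
\begin{equation}                                                  \label{ham}
  \frac{dq^\mu}{dt}=\frac{N\pi^\mu}\ve-N^\mu,\qquad
  \frac{d\pi_\mu}{dt}=-\frac{\pl E}{\pl q^\mu}-eF_{\mu\nu}\frac{dq^\nu}{dt}.
\end{equation}
Near $S$, with $V:=\pi_x/\ve$ and $\pi_\|^2:=\g^{ab}\pi_a\pi_b$, we get
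\begin{align}                                                     \label{xy}
  \frac{d\ln|x|}{dt}&=nV-w,\qquad
  \frac{dy^a}{dt}=x\Big(\frac{n\pi^a}\ve-w^a\Big),
\\                                                                \label{pa}
  \frac{d\pi_a}{dt}&=-x\ve(\pl_an-V\pl_aw)-e\pl_a\Phi
  -\frac{xn}{2\ve}\pl_a\g^{bc}\pi_b\pi_c+x\pl_aw^b\pi_b
  -eF_{a\mu}\frac{dq^\mu}{dt}.
\end{align}
We shall also use
\begin{equation}                                                  \label{bnd}
  1-V^2=\frac{\pi_\|^2+m^2}{\ve^2},\qquad
  (1-k)N\ve\le E-e\Phi\le(1+k)N\ve.
\end{equation}

Following \cite{Kat}, we fix the gauge by $d\tau=N\,dt$, and a dot denotes
$d/d\tau$. A {\it trajectory} is the curve $q^\mu(\tau)$ in $\Sigma$. It {\it
reaches} the throat if $x\to0$ at a finite value of $\tau$. By (\ref{xy}), in this
case $t\to+\infty$ or $t\to-\infty$, and $y$ has a limit $y_0\in S$.

\medskip\noindent
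{\bf(B)} {\it For a bridge (\ref{adm}), (\ref{ass}) and for either choice of the
sign, the following are equivalent.

{\rm(i)} The functions $\ka_\pm$ and $\Phi$ are constant on each component of $S$.

{\rm(ii)} Every trajectory, of any mass and charge, that reaches $S$ as
$t\to\pm\infty$ is a regular $C^2$ curve up to its end point.

{\rm(iii)} Every such trajectory continues transversally through $S$ as a
$C^\infty$ function of $\tau$, and on the other side it is a trajectory with the
same $m$, $e$ and $E$.

If {\rm(i)} fails, then {\rm(ii)} fails for an open set of initial data. If
{\rm(i)} holds, then $v:=t\pm\ka_\pm^{-1}\ln|x|$ is also smooth along the continued
trajectory.}
\medskip

Condition (ii) does not refer to a parameter. So when (i) fails, no other gauge
with nonzero velocity at the throat makes the trajectories smooth.

It is clear that (iii) implies (ii). The change $(x,N)\to(-x,-N)$ preserves
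$\ka_\pm$, and $t\to-t$ interchanges them. It is therefore enough to consider $x>0$
and $t\to+\infty$.

We first find how a particle falls. Let $U$ be a small neighborhood of a point of
$S$, in which $E-e\Phi$ is bounded below by a positive constant. While the
trajectory stays in $U$, Eq.~(\ref{bnd}) keeps $x\ve$ between two positive
constants. Since $|\pi_\||\le\ve$, the right hand side of (\ref{pa}) is bounded.
Hence, for large $t$,
\begin{equation}                                                  \label{lin}
  |\pi_\||\le Ct,\qquad 1-V^2\le C(xt)^2.
\end{equation}
Consider
\begin{equation}                                                  \label{xt}
  \frac{d\ln(xt)}{dt}=nV-w+\frac1t.
\end{equation}
By (\ref{lin}) and $|w|\le kn$, there are $t_1$ and $\dl>0$ with the following
property. For $t\ge t_1$ and $xt<\dl$, the value $|V|$ is close to $1$, and the
right hand side of (\ref{xt}) has the sign of $V$ and is bounded away from zero.
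Consequently, if $xt<\dl$ and $V<0$ at one moment $t\ge t_1$, then these
inequalities persist, $xt$ decays exponentially, and $dy/dx$ is bounded.

Let a trajectory reach $S$ at $y_0$, with $\CE:=E-e\Phi(y_0)>0$. Since $\tau$ is
finite, $\int x\,dt$ converges, and so $\liminf xt=0$. There is then a late moment
at which $xt<\dl$ and $xt$ is not increasing. At that moment $V<0$, so the
preceding paragraph applies. We get $y-y_0=O(x)$ and $V=-1+O(x^2t^2)=-1+O(x)$.
With all coefficients taken at $y_0$, the energy integral and
Eqs.~(\ref{xy}), (\ref{pa}) give
\begin{equation*}
  x\ve=\frac\CE{\ka_+}+O(xt),\qquad \frac{d\ln x}{dt}=-\ka_++O(x),\qquad
  \frac{d\pi_a}{dt}=-D_a+O(xt),
\end{equation*}
where
\begin{equation}                                                  \label{obs}
  D_a:=\CE\,\pl_a\ln\ka_++e\,\pl_a\Phi.
\end{equation}
The errors are integrable in $t$. Thus $t+\ka_+^{-1}\ln x$ has a finite limit, and
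$\pi_a=\ka_+^{-1}D_a\ln x+O(1)$. Dividing the two equations (\ref{xy}), we find
\begin{equation}                                                  \label{log}
  \frac{dy^a}{dx}=\frac{w^a}{\ka_+}-\frac{nD^a}{\ka_+\CE}\,x\ln x+O(x).
\end{equation}
The curve is always $C^1$ and transversal, but it is not $C^2$ if $D\ne0$. In the
static neutral case the logarithmic term agrees with that of \cite{CN}.

Suppose that (i) fails. If $d\ka_+\ne0$ at some point $y_1\in S$, take $e=0$.
Otherwise take $e\ne0$ and a point $y_1$ where $d\Phi\ne0$. Choose $E>e\Phi(y_1)$
and a neighborhood $U$ of $y_1$ as above, so small that $D\ne0$ on $U\cap S$. At
$t=t_1$ launch a particle of energy $E$ from the point $(x_1,y_1)$, with
$|\pi_\||<1$ and $\pi_x<0$. The constants in (\ref{lin}) do not depend on $x_1$.
For small $x_1$, therefore, $x$ decays exponentially and $y$ changes by $O(x_1)$.
The particle stays in $U$ and reaches $S$ at a point where $D\ne0$. The same is
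true for all nearby initial data. Hence (ii) implies (i).

Now suppose that (i) holds. By (\ref{ass}), $\Phi-\Phi|_S=O(x^2)$. We claim that
$\CE>0$ for every trajectory that comes arbitrarily close to a given component of
$S$. For $e=0$ this is immediate from (\ref{bnd}). For $e\ne0$ we have $m>0$, and
it follows from $(1-k)m|N|\le\CE+O(x^2)$. So along a trajectory that reaches $S$,
the coordinates $(v,x,y)$ have a finite limit.

As in \cite{TBT}, we add the hypersurface $\CH^+:=\{x=0,\ v\in\MR\}$ to the
space-time. The form
\begin{equation*}
  \sigma:=x\,dt=x\,dv-\ka_+^{-1}dx
\end{equation*}
is smooth there, and
\begin{equation*}
  ds^2=\big[(n+w)\sigma+dx\big]\big[(n-w)\sigma-dx\big]
  -\g_{ab}(dy^a+w^a\sigma)(dy^b+w^b\sigma).
\end{equation*}
Since $n+w$ equals the constant $\ka_+$ at $x=0$, the first bracket is $2x\om^+$
with the smooth form
\begin{equation*}
  2\om^+=(n+w)\,dv+\frac{\ka_+-n-w}{x\ka_+}\,dx.
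\end{equation*}
The second bracket, $\om^-$, equals $-(1+\ka_-/\ka_+)dx$ at $x=0$. Together with
orthonormal combinations of $dy^a+w^a\sigma$, these forms make a coframe. So $\CH^+$
is a null throat. The field $F$ is smooth across it, because
$d\Phi\wedge dt=(d\Phi/x)\wedge\sigma$ and $d\Phi=0$ on $S$.

By (A), the world line crosses $\CH^+$ smoothly and transversally. The form
$d\tau=n\sigma$ is smooth and is a nonzero multiple of $dx$ on $\CH^+$, so $\tau$ is
a regular parameter. The quantity $P(\pl_v)=E-e\Phi$ is continuous and positive at
the crossing. Hence $E$ is unchanged, and $dt/d\lm>0$ on both sides. This proves
(iii) and completes the proof of (B).

When (i) holds for both signs, we add $\CH^+$ and the analogous hypersurface
$\CH^-$, and continue each trajectory by (A) at every crossing. It remains to
exclude an accumulation of crossings, and an infinite sequence of them in finite
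proper time. Let $d$ be the distance to $S$.

\medskip\noindent
{\bf(C)} {\it Let {\rm(i)} hold for both signs, let $(\Sigma,h)$ be complete, and let
$|\vec N|\le C|N|(1+d)$. Then every trajectory is smooth and defined for all
$\tau\in\MR$. Suppose in addition that $N^a=O(x^2)$, and that $|N|$ is bounded
below by a positive constant outside a compact set. Then $\int|d\lm|$ diverges in
both directions along every trajectory on which $N\ve$ is bounded.}
\medskip

Suppose that a maximally continued trajectory ends at a finite $\tau_*$. By
(\ref{ham}), $|\dot q|\le1+C(1+d)$, so $q(\tau)$ has a limit $q_*$. If $q_*\notin S$,
then (\ref{ham}) gives $|\dot\ve|\le C|\ve|$ near $q_*$. The momentum can neither
blow up nor, for $m=0$, vanish, and the solution extends.

Let $q_*\in S$. Then $\CE>0$, so $x\ve$ stays between positive constants. The
functions $n$, $w$ and $\Phi$ are locally constant on $S$, so their $y$-derivatives
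are $O(x)$. Equations (\ref{xy}) and (\ref{pa}) become
\begin{equation}                                                  \label{tau}
\begin{split}
  \dot x&=V-\frac wn,\qquad \dot y^a=\frac{\pi^a}\ve-\frac{w^a}n,\\
  \dot\pi_a&=-\frac1{2\ve}\pl_a\g^{bc}\pi_b\pi_c+\frac1n\pl_aw^b\pi_b+O(1).
\end{split}
\end{equation}
The quantities $\pi_a=-P(\pl_a)$ and $\dot x$ are smooth at the crossings. Put
$I:=\g^{ab}(0,y)\pi_a\pi_b$. From (\ref{tau}), $\dot I=O(I+1)$, so $I$ is bounded up
to $\tau_*$. Then (\ref{bnd}) gives $|V|\to1$, and
\begin{equation*}
  |\dot x|\ge k':=\tfrac12(1-k)
\end{equation*}
near $\tau_*$. Thus $x$ is monotonic and nonzero just before $\tau_*$. The trajectory
reaches $S$ at $\tau_*$ and extends by (B). This contradiction proves the first
claim.

For the second claim, suppose that $\int^\infty|d\lm|=\int^\infty d\tau/|\ve|$
converges; the direction $\tau\to-\infty$ is treated in the same way. Since $N\ve$ is
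bounded, $|N|$ is integrable in $\tau$, and so is $\min(d,1)$. The latter function is
Lipschitz and therefore tends to zero. The trajectory thus stays near one
component of $S$, Eqs.~(\ref{tau}) apply, and $\int^\infty|x|\,d\tau<\infty$. By
(\ref{tau}) and $w^a=O(x)$,
\begin{equation*}
  \dot I=\frac{\pi_a\pi_b\pi_d}\ve
  \Big[\g^{cd}(x,y)\,\pl_c\g^{ab}(0,y)-\g^{cd}(0,y)\,\pl_c\g^{ab}(x,y)\Big]
  +O\big(|x|I+\sqrt I\,\big).
\end{equation*}
The bracket is $O(x)$ and $|\pi_\||\le|\ve|$, so $\dot I=O(|x|I+\sqrt I\,)$. Gronwall's
inequality gives $\sqrt{1+I}\le C\tau$, and then $1-V^2\le C\tau^2x^2$.

Hence there is $\dl>0$ such that, for large $T$ and $\tau\in[T,2T]$, we have
$|\dot x|\ge k'$ whenever $|x|\le\ell:=\dl/T$. Every subinterval of length $3\ell/k'$
must therefore contain a point where $|x|>\ell$. Since $|\dot x|\le2$, it also
contains an interval of length $\ell/4$ on which $|x|\ge\ell/2$. For large $T$ there
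are at least $k'T/(4\ell)$ disjoint subintervals, so
\begin{equation*}
  \int_T^{2T}|x|\,d\tau\ge\frac{k'T}{4\ell}\cdot\frac{\ell^2}8=\frac{k'\dl}{32}.
\end{equation*}
This contradicts the integrability of $|x|$ and proves (C).

The conditions at the throat are automatic for regular solutions of the field
equations. Suppose that the extrinsic curvature $K_{\mu\nu}$ of the slices is smooth
across $S$, and that the electric field and the spatial components of the
space-time Ricci tensor are bounded. Up to sign, $2NK_{\mu\nu}$ is the Lie
derivative of $h_{\mu\nu}$ along the shift. Its $xx$ and $xa$ components give
$w=w^a=0$ on $S$, so $N^\mu=O(x^2)$. The ADM evolution equation expresses
$\nabla_\mu\nabla_\nu N$ as the Lie derivative of $K_{\mu\nu}$ along the shift plus $N$
times bounded terms. The Hessian of $N$ thus vanishes on $S$, and
$\ka_+=\ka_-=|dN|$ is locally constant. Finally, the electric field
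$(\pl_\mu\Phi-F_{\mu\nu}N^\nu)/N$ is bounded only if $d\Phi=0$ on $S$. This is a
standard derivation of the zeroth law \cite{BCH}. Statement (B) shows that, conversely,
the zeroth law follows from the smooth passage of test particles alone. It may be
compared with the theorem of R\'acz and Wald \cite{RW}, in which constancy of the
surface gravity decides whether a Killing horizon extends to a bifurcate one.

The bound on $N\ve$ in (C) holds for all trajectories of a static bridge with
bounded $\Phi$, because there $N\ve=E-e\Phi$. It also holds for the nonextremal
Kerr--Newman bridge, obtained by putting $r=r_++u^2$ and
$\vf\to\vf+\Omega_Ht$ in Boyer--Lindquist coordinates. Indeed, in this case
$N\ve=E-e\Phi+N^\vf\pi_\vf$. The functions $\Phi$ and $N^\vf$ are bounded, and
$\pi_\vf$ differs from the conserved angular momentum by $e$ times a bounded
function. The shift is $O(u^2)$ at the throat and grows linearly at infinity,
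where $|N|\to1$. So both parts of (C) apply to every particle.

Other examples are obtained by deforming (\ref{er}) near the throat. If the
angular part is multiplied by any smooth positive function of $u,\theta,\vf$, all
conclusions survive, although the sheets are in general no longer mirror images.
If instead the lapse is multiplied by a positive function that is not constant on
the throat, smooth passage is destroyed. One can also take $n=\ka-w$ on $S$, with
constant $\ka$ and nonconstant $w$, $|w|<\ka/2$. Then $\ka_+$ is constant and $\ka_-$ is
not, and all trajectories are smooth in one direction of passage only.

For the metric (\ref{er}) itself, $N=u/\sqrt{u^2+4M}$ and $\ka_\pm=1/(4M)$. A neutral
particle with angular momentum $L$ in the equatorial plane obeys
\begin{equation}                                                  \label{fin}
  (u^2+4M)\,\dot u^2=1-\frac{N^2}{E^2}\Big(m^2+\frac{L^2}{r^2}\Big),\qquad
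  \dot\vf=\frac{LN}{Er^2}.
\end{equation}
For $L=0$ this is the final equation of \cite{Kat}. For $L\ne0$ the angular velocity
changes sign at the throat. A particle that kept its sense of rotation would have
$\dot\vf\propto|u|$ there, and its trajectory would not be $C^2$. Smoothness therefore
requires the square root $\ve$ in the Hamiltonian to change sign together with
$N$, a point that is invisible in the radial equation.

The interpretation given in \cite{Kat,TBT} extends to all these bridges. Since
$d\lm=x\,d\zeta$, the parameter $\lm$ reverses at the throat. Read in the direction
of increasing $\tau$, a particle of charge $e$ on one sheet continues as a particle of
charge $-e$ on the other. By (A) this does not depend on any symmetry between the
sheets. In the symmetric case (\ref{er}) the continuation is the mirror image, so
a world line that crosses twice is closed.

The metric remains degenerate on $\CH^\pm$. We have not considered curves lying
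inside these hypersurfaces, nor the disputed question of whether the throat
carries a distributional source \cite{GKNP,Dim}. For every particle that starts
off the throat, however, statement (C) gives completeness under the conditions
listed there, and no coordinate has to be discarded as unphysical: the divergence
of $t$ disappears in the coordinate $v$.

\end{document}
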